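\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{Canard cycles in stiction: the exact threshold\\ and the connection of the slip-stick branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a harmonically forced oscillator whose stiction law is regularized on a velocity scale $\eps$. Bossolini, Br{\o}ns and Kristiansen proved that it has a periodic orbit with canard if a transversal return mechanism exists, and found numerically that such orbits connect two regular slip-stick branches. We remove the hypothesis and prove the connection, for every forcing amplitude strictly between the dynamic and the static friction force. The orbits exist from an explicit frequency ratio $\gamma_*$ up to ratios of order $\eps^{-1/2}$. The threshold is sharp for symmetric orbits, and the order of the upper bound is optimal. The orbits are saddles throughout this range, and we compute their Floquet exponents. For large frequency ratios we also show that the canard orbit is unique among orbits of all periods if the drop from static to dynamic friction is less than twice the forcing amplitude, and that there are infinitely many if the drop is larger.
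\end{abstract}

\section{Introduction}
It takes a larger force to set a body sliding than to keep it sliding. This difference is behind the slip-stick vibrations of brakes, bowed strings and machine tools. The stiction law describes it by a static friction level $\mu_s$ and a dynamic level $\mu_d<\mu_s$. The classical test problem is a mass on a spring under harmonic forcing \cite{DH,Shaw}. There the two levels are measured in units of the forcing amplitude, and the only other parameter is the ratio $\gamma$ of the natural frequency to the forcing frequency.

Bossolini, Br{\o}ns and Kristiansen \cite{BBK,BBK2} smoothed the law on a velocity scale $\eps$ and discovered canards. These solutions pass a folded saddle \cite{SW}, follow a repelling slow manifold, and so postpone the slip. Their main result on periodic motion \cite[Proposition 6.5]{BBK} is conditional. If, for a fixed $\gamma$, the slip that follows a canard returns transversally to the canard, then for small $\eps$ there is a locally unique periodic orbit with a canard segment, and it is a saddle. They checked the hypothesis numerically for $\mu_s=1.1$, $\mu_d=0.4$ and $\gamma=5,15$. Their numerical continuation also indicated that these orbits join two regular slip-stick branches at large $\gamma$. Kristiansen \cite{K} later studied the limit with $\eps\gamma^2$ fixed. He explained the turning point of the branch and found a horseshoe, under an assumption on the reduced flow that holds, for example, if $\mu_s>2$ and $\mu_d<1$. To our knowledge, the set of fixed $\gamma$ for which the orbits exist has not been determined, and the range $1\ll\gamma\ll\eps^{-1/2}$ between the two analyses has not been treated.

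This paper proves the following for all $\mu_d<1<\mu_s$.
\begin{itemize}
\item There is a threshold $\gamma_*$, given by \eqref{eq:threshold}, such that a symmetric canard orbit exists for $\gamma_*<\gamma\le c\,\eps^{-1/2}$. It is a saddle with explicit Floquet exponents. Its branch continues through $\gamma_*$, without a fold, into regular slip-stick orbits (Theorem~\ref{thm:main}).
\item For $\gamma<\gamma_*$ no symmetric orbit passes near the folded saddles. If $\mu_s-\mu_d\le1$, no periodic orbit of any period does. For large $\gamma$, exactly one periodic orbit does if $\mu_s-\mu_d<2$, and infinitely many do if $\mu_s-\mu_d>2$ (Theorem~\ref{thm:tangency}).
\item For every small $\eps$ the canard branch is joined to the regular branch of large $\gamma$ by a continuum of symmetric orbits. For $\gamma\ge C\eps^{-1/2}$ only a pure stick orbit is left (Theorem~\ref{thm:connection}).
\end{itemize}
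We also show that there are no such symmetric canard orbits if $\mu_d\ge1$, and that for $\mu_s<1$ they exist for all large $\gamma$.

The proofs use differential inequalities whose only small parameter is $\eps\gamma^2$, and this makes them uniform in $\gamma$. The main observation is that the velocity is monotone through the folded saddle on every solution that goes on to slip. The variational equation then becomes a cooperative system. Existence and uniqueness follow from the Brouwer degree, which was used earlier to find periodic canards in \cite{PPZ,PRSZ}. The connection is obtained by the continuation method of Leray, Schauder and Rabinowitz \cite{R}.

Section~\ref{sec:model} states the model. Section~\ref{sec:geometry} finds the cycles of the discontinuous system, and Section~\ref{sec:reg} contains the estimates for its regularization. Section~\ref{sec:orbits} proves the three theorems, and Section~\ref{sec:concl} lists what remains open.

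\section{Model}\label{sec:model}
The regularized oscillator of \cite{BBK} is
\[
x''+\gamma^2x+\sin t+\mu_d\,\phi(x'/\eps)=0,\qquad 0<\mu_d<\mu_s .
\]
The function $F:=\mu_d\phi$ is odd and $C^1$, and it is $C^2$ near a point $\delta\in(0,1)$. It satisfies
\[
F'>0\text{ on }[0,\delta),\quad F(\delta)=\mu_s,\quad F''(\delta)<0,\quad F'<0\text{ on }(\delta,1),\quad F=\mu_d\text{ on }[1,\infty).
\]
This function is fixed throughout, and constants may depend on it. Put
\[
a=\mu_s-1,\quad \Delta=\mu_s-\mu_d,\quad \nu=1/\gamma,\quad \Gamma=\eps\gamma^2,\quad \sigma=\eps\gamma .
\]
In the variables $X=\gamma^2x$ and $w=-x'/\eps$ the model reads
\begin{equation}\label{eq:sys}
X'=-\Gamma w,\qquad \eps w'=\xi-F(w),\qquad \xi:=X+\sin t .
\end{equation}
It has the symmetry $(X,w,t)\mapsto(-X,-w,t+\pi)$. A \emph{symmetric orbit} is a solution with $(X,w)(t+\pi)=-(X,w)(t)$. A \emph{slip} is a maximal time interval on which $|w|\ge1$. During a slip the equation is linear, and outside the slips $|X'|\le\Gamma$. A periodic orbit with $|w|\le\delta$ is \emph{pure stick}.

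Let $w_a$ and $w_r$ be the inverses of $F$ on $[-\delta,\delta]$ and on $[\delta,1]$. The sheet $w=w_a(\xi)$ of the critical manifold is attracting and the sheet $w=w_r(\xi)$ is repelling. The singular canard $X=a$ passes from the first to the second at the folded saddle $(X,w,t)=(a,\delta,\pi/2)$.

\section{Geometric analysis of the discontinuous system}\label{sec:geometry}
In the discontinuous model a mass at rest sticks while $|\xi|<\mu_s$, and a moving mass feels the friction $\mu_d$. The folded saddle collapses to the \emph{visible tangency} $(X,X',t)=(a,0,\pi/2)$. By symmetry it suffices to describe slips with $X'<0$.

Suppose that $b:=A+\sin\theta-\mu_d>0$. The \emph{slip arc} from $(A,\theta)$ is, in the time $s=\gamma(t-\theta)$, the solution of
\begin{equation}\label{eq:arc}
X_{ss}+X=\mu_d-\sin(\theta+\nu s),\qquad X(0)=A,\quad X_s(0)=0,
\end{equation}
up to the first positive zero $S$ of $X_s$. This also makes sense in the rigid body limit $\nu=0$. Write
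\[
R(A,\theta,\nu)=X(S),\qquad \theta_1=\theta+\nu S,\qquad \xi_1=R+\sin\theta_1 .
\]
If $\xi_1<\mu_d$, both zeros of $X_s$ are simple. Then $R$ and $S$ are smooth functions. They remain smooth, jointly with small $\sigma$, when $X_s=0$ is replaced by $X_s=-\sigma$ at both ends; this describes a slip of \eqref{eq:sys}. Differentiating the solution with respect to $\theta$ and $\nu$ gives
\begin{equation}\label{eq:R}
R_\theta=\gamma b\sin\gamma(\theta_1-\theta)\quad(\nu>0),\qquad R=A-2b-\pi\nu\cos\theta+O(\nu^2).
\end{equation}

For $\theta>-\pi/2$ put
\[
\theta_f=\min(\theta,\pi/2),\qquad \alpha(\theta)=\mu_s-\sin\theta_f .
\]
The function $\alpha$ is $C^1$. For $\theta<\pi/2$, a mass resting at $\alpha(\theta)$ starts to slip at time $\theta$. For $\theta>\pi/2$, a mass resting at $\alpha(\theta)=a$ follows the canard until time $\theta$.

\begin{definition}
An onset $\theta\in(-\pi/2,\pi)$ is \emph{admissible} if the arc from $(\alpha(\theta),\theta)$ exists and has $-\mu_s<\xi_1<\mu_d$. It is \emph{regular} if $\theta<\pi/2$.

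A \emph{singular cycle} with admissible onset $\theta$ and base time $t_0\in(-\pi/2,\theta_f)$ is a motion on $[t_0,t_0+\pi]$ of the following form. The mass rests at $\alpha(\theta)$ until time $\theta$ and then follows the slip arc. It makes finitely many further slips, each with a regular admissible onset up to the symmetry, and it ends resting at $-\alpha(\theta)$. While it rests, $|\xi|<\mu_s$, except at $\theta_f$ and at the further onsets. The cycle is \emph{simple} if there are no further slips.
\end{definition}

Nearby values of $(\theta,\nu)$ give motions of the same form, apart from the final position. Let $\Psi(\cdot,\nu)$ be the smooth map that takes the position after the first slip to the final position; it is the identity for a simple cycle. The cycles are the zeros of
\[
D(\theta,\nu)=\alpha(\theta)+\Psi\bigl(R(\alpha(\theta),\theta,\nu),\nu\bigr).
\]
For $\theta>\pi/2$, the condition $D_\theta\neq0$ is the transversality assumed in \cite{BBK}. The next lemma shows that it is automatic for the arcs that matter. For $\nu>0$, call an arc \emph{short} if $\pi/2\le\theta<\theta_1\le3\pi/2$.

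\begin{lemma}\label{lem:short}
A short arc has $\gamma(\theta_1-\theta)<\pi$, $\xi_1<\mu_d$, $R_\theta>0$ and $0<A-R\le2b$. An arc with $\theta\in[\pi/2,3\pi/2)$ ends before $3\pi/2$ if $\theta+\pi\nu\le3\pi/2$ or if $A\le\mu_d$.
\end{lemma}
\begin{proof}
The function $Y=-X'/\gamma^2$ is positive inside the arc and satisfies $Y'=\xi-\mu_d$ and $Y''+\gamma^2Y=\cos t$. Hence, on the arc and for $\theta<t\le3\pi/2$,
\[
Y'(t)\sin\gamma(t-\theta)-\gamma Y(t)\cos\gamma(t-\theta)=\int_\theta^t\cos u\,\sin\gamma(u-\theta)\,du .
\]
The integral is negative for $t\le\theta+\pi\nu$. At $t=\theta+\pi\nu$ this would give $Y<0$, and at $t=\theta_1$ it gives $\xi_1<\mu_d$. By \eqref{eq:R}, $R_\theta>0$. The function $\frac12(X-A)^2+\frac12\nu^2X'^2$ has derivative $(A+\sin t-\mu_d)|X'|\le b|X'|$, so $A-R\le2b$. Finally, if $A\le\mu_d$ then $Y'<\sin t$ for $t>\theta$, and an arc lasting until $3\pi/2$ would have $Y(3\pi/2)<\cos\theta\le0$.
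\end{proof}

Consider an arc of duration $2h<\pi\nu$ centred at time $\pi/2+n$, and define
\[
P=\frac{\gamma}{\sin\gamma h}\int_0^h\cos u\cos\gamma u\,du,\qquad
Q=\frac{\gamma}{\cos\gamma h}\int_0^h\sin u\sin\gamma u\,du .
\]
With $u=t-\pi/2-n$, multiply $X''+\gamma^2X=\gamma^2(\mu_d-\sin t)$ by $\cos\gamma u$ and by $\sin\gamma u$, and integrate over the arc. The result is
\begin{equation}\label{eq:ends}
\tfrac12(A+R)=\mu_d-P\cos n,\qquad \tfrac12(A-R)=Q\sin n .
\end{equation}
Integration by parts and differentiation give
\begin{equation}\label{eq:PQ}
\gamma(P-\cos h)=Q\cot\gamma h,\quad \gamma(Q+\sin h)=P\tan\gamma h,\quad P_h=-Q\cot^2\gamma h,\quad Q_h=P\tan^2\gamma h .
\end{equation}

\begin{proposition}\label{prop:threshold}
Let $\mu_s>1$. If $\mu_d<1$, the equations
\begin{equation}\label{eq:threshold}
P\cos h=\mu_d,\qquad Q\sin h=\mu_s-1,\qquad 0<h<\tfrac\pi2\min(1,\nu),
\end{equation}
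have exactly one solution $(h,\gamma)$; call its second component $\gamma_*$. If $\mu_d\ge1$, put $\gamma_*=\infty$.
\begin{enumerate}
\item[(i)] If $\gamma<\gamma_*$, every short arc with $A=a$ has $R>-a$.
\item[(ii)] If $\gamma\ge\gamma_*$, exactly one short arc goes from $a$ to $-a$, and it has $\theta_1<3\pi/2$. Its onset $\theta_c$ is continuous in $\gamma$. It equals $\pi/2$ at $\gamma_*$, lies in $(\pi/2,\pi)$ for $\gamma>\gamma_*$, and tends to $\pi-\arcsin\mu_d$ as $\gamma\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
A short arc has $h\le n\le\pi-h$ and $\gamma h<\pi/2$. Conversely, each such pair $(h,n)$ defines one short arc. Indeed, the Dirichlet problem for $Y''+\gamma^2Y=\cos t$ on an interval shorter than $\pi\nu$ obeys the maximum principle, so its solution is positive and has $Y'(\theta)>0$.

The number $P$ is the mean of $\cos u$ on $[0,h]$ with weight $\cos\gamma u$. Thus $\cos h<P<1$, and \eqref{eq:ends} proves (i) for $\mu_d\ge1$.

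Let $\mu_d<1$. Short arcs with $R=-A$ have $n=n(h):=\arccos(\mu_d/P)\ge h$, so they correspond to the $h$ with $P\cos h\ge\mu_d$. By \eqref{eq:PQ}, $P\cos h$ decreases from $1$. The amplitude $\mathcal A(h)=Q\sin n(h)$ satisfies
\[
\mathcal A'=P\tan^2\gamma h\,\sin n-\frac{Q^2\cot^2\gamma h\,\cos^2n}{P\sin n}.
\]
This is positive, because
\[
P\tan\gamma h\,\tan n\ge\gamma Ph\tan h>\gamma P(1-\cos h)\ge\gamma(P-\cos h)=Q\cot\gamma h .
\]
So $\mathcal A$ increases from $0$ to a value $a_*(\gamma)$. If $P\cos h=\mu_d$ has a root $h_*$ in the range \eqref{eq:threshold}, then $a_*=Q\sin h_*$. This is the case for $\gamma\le1$. Otherwise $h$ runs up to $\pi\nu/2$, where $Q\to\infty$, and $a_*=\infty$.

Both $P$ and $Q$ increase with $\gamma$. For $Q$ this is clear. For $P$ it holds because the ratio $\cos\gamma_2u/\cos\gamma_1u$ of the weights decreases in $u$ when $\gamma_2>\gamma_1$. Hence $h_*$ exists on an interval $(0,\bar\gamma)$, where $h_*$ and $a_*$ are continuous and strictly increasing. Since $\gamma h_*<\pi/2$, the number $\bar\gamma$ is finite. As $\gamma\to\bar\gamma$ we have $\gamma h_*\to\pi/2$, since otherwise the root would persist; so $a_*\to\infty$. Also $a_*=O(\gamma^2)$ as $\gamma\to0$. Therefore $a_*(\gamma)=a$ has exactly one solution $\gamma_*$.

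A short arc with $A=a$ and $R\le-a$ has $P\cos n\ge\mu_d$ and $Q\sin n\ge a$. Then $h\le n\le n(h)$ and $a\le\mathcal A(h)\le a_*$, which proves (i). For $\gamma\ge\gamma_*$ the equation $\mathcal A(h)=a$ has a unique root, which is simple. It gives $\theta_c=\pi/2+n-h$ and $\theta_1=\pi/2+n+h$, with $h\le n<\pi/2$ and with $h=n$ only at $\gamma_*$. As $\gamma\to\infty$, $h\to0$ and $P\to1$. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:branches}
Let $\mu_d<1<\mu_s$. There are $\gamma_0<\gamma_*$, a number $\gamma_1$, and two continuous families of simple cycles, each with a common base time:
\begin{enumerate}
\item[(i)] $\theta_c(\nu)$ for $0\le\nu\le1/\gamma_0$, with $D_\theta>2|\alpha'|$; these cycles are regular exactly when $\gamma<\gamma_*$;
\item[(ii)] regular cycles $\theta_r(\nu)$ for $0\le\nu\le1/\gamma_1$, with $\theta_r(0)=\arcsin\mu_d$ and $D_\theta<0$.
\end{enumerate}
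\end{corollary}
\begin{proof}
By \eqref{eq:R}, $D(\theta,0)=2(\mu_d-\sin\theta)$. Both zeros are simple. They are admissible, since $\xi_1=\mu_d-b$ with $b=\Delta$ or $b=a$, and they give simple cycles. This proves (ii). For $\gamma\ge\gamma_*$ the arc of Proposition~\ref{prop:threshold}(ii) gives a simple cycle with $\alpha'=0$ and $D_\theta=R_\theta>0$. By compactness, one $t_0$ slightly below $\pi/2$ serves for all $\nu\in[0,1/\gamma_*]$. The implicit function theorem continues the family past $\gamma_*$, and there $\theta_c<\pi/2$ by Proposition~\ref{prop:threshold}(i).
\end{proof}

\begin{remark}\label{rem:gap}
The regular cycles in (i) and (ii) are the ends of the branches called $\Pi_0^l$ and $\Pi_0^r$ in \cite{BBK}. If $\mu_d(\mu_s+\mu_d)\le\pi^2/16$, no family of regular simple cycles joins them. Indeed, for $\gamma=1$ one has $P>\pi/4$, and by \eqref{eq:ends} and \eqref{eq:PQ} such a cycle would have $0<n\le h$ and
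\[
\mu_s=Q\sin n+\cos(n-h)>P\tan h\sin n\ge\frac{P^2-\mu_d^2}{\mu_d}>\frac{\pi^2}{16\mu_d}-\mu_d .
\]
The same estimate with $n=h=h_*$ gives $1+a_*(1)>\mu_s$, so $\gamma_*<1$. This covers the values $\mu_s=1.1$, $\mu_d=0.4$ of \cite{BBK}, for which \eqref{eq:threshold} gives $\gamma_*\approx0.53$.
\end{remark}

When $\mu_s<1$, the return to the canard needs several slips.

\begin{proposition}\label{prop:multi}
If $\mu_s<1$, then for every sufficiently large $\gamma$ there is a singular cycle with $\theta>\pi/2$ and $D_\theta>0$.
\end{proposition}
\begin{proof}
Let $j=\lceil-a/\Delta\rceil\ge1$ and $X_0=-a-2j\Delta\in(a-2\Delta,a]$. For $\nu=0$, a mass resting at $X_0$ makes $j$ regular admissible upward slips of length $2\Delta$, at times $\vartheta_i\in(\pi/2,3\pi/2)$, and arrives at $-a$. By \eqref{eq:R}, near $X_0$,
\[
\Psi(X,\nu)=X+2j\Delta+\pi\nu\sum_i|\cos\vartheta_i|+O(\nu^2),\qquad \Psi_X=1+O(\nu).
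\]
So $\Psi(X_\nu,\nu)=-a$ at a point $X_\nu=X_0-c\nu+O(\nu^2)<a$, where $c>0$.

Let $\theta_d\in(\pi/2,\pi)$ solve $a+\sin\theta_d=\mu_d$. By Lemma~\ref{lem:short}, the arcs from $(a,\theta)$ with $\pi/2\le\theta<\theta_d$ are short, and $R$ increases from $a-2\Delta+O(\nu)$ to $a$. They are admissible for small $\nu$, since $\xi_1\ge\mu_d-b-\pi\nu$. One of them, with $\theta>\pi/2$, ends at $X_\nu$, and $D_\theta=\Psi_XR_\theta>0$.
\end{proof}

\section{Regularization}\label{sec:reg}
In this section limits refer to a sequence of solutions of \eqref{eq:sys} with $\Gamma\to0$ and with $\nu$ converging in $[0,\infty)$. Then $\eps=\nu^2\Gamma\to0$ and $\sigma=\nu\Gamma\to0$. Inequalities are meant for all late terms of the sequence. Uniform versions of the statements follow by compactness, and are used without further comment.

Put $v=w'$ and $g=\xi'=\cos t-\Gamma w$. Let $(p,q)$ be a variation of $(X,w)$, and let $W=pv-gq$. Then
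\begin{equation}\label{eq:var}
p'=-\Gamma q,\qquad \eps q'=p-F'(w)q,\qquad \eps v'=g-F'(w)v,\qquad \eps W'=\eps q\sin t-F'(w)W .
\end{equation}

\begin{lemma}\label{lem:stick}
Let $|A+\sin t|<\mu_s$ on $[t_0,t_1]$, and put $\rho(t)=F'(w_a(A+\sin t))$. Suppose that $t'\to t_0$ and $X(t')\to A$. Suppose also that either $|w(t')|\le\delta$, or $w(t')=1$ and $A+\sin t_0<\mu_d$. Then $|w|<1$ on $(t',t_1]$, and $|w|<\delta$ there in the first case. Locally uniformly on $(t_0,t_1]$,
\[
X\to A,\qquad w\to w_a(A+\sin t),\qquad v\to\cos t/\rho .
\]
If $p(t')\to p_0$ and $\eps q(t')=O(1)$, then also $p\to p_0$, $q\to p_0/\rho$ and $W/\eps\to p_0\sin t/\rho^2$.
\end{lemma}
\begin{proof}
While $|w|\le1$ we have $\xi=A+\sin t+o(1)$. The sign of $\xi-F(w)$ shows that $w$ enters a fixed compact subset of $(-\delta,\delta)$ in time $O(\eps)$ and stays there. Hence
\[
\exp\Bigl(-\frac1\eps\int_u^tF'(w)\Bigr)\le Ce^{-c(t-u)/\eps},\qquad t'\le u\le t\le t_1 .
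\]
Apply variation of constants to \eqref{eq:var}. First, $v$ is bounded away from $t_0$, so $\xi-F(w)=\eps v\to0$ there. This gives the limit of $w$, and then that of $v$. Next, $\int|q|\le C\eps|q(t')|+C\sup|p|$, so $p-p(t')=O(\Gamma)$. The limits of $q$ and $W/\eps$ follow in turn.
\end{proof}

For a solution with $|w(t_0)|\le\delta$, let $\tau$ be the first time after $t_0$ at which $w=1$.

\begin{lemma}\label{lem:onset}
Let $-\pi/2<t_0<\theta_f$, $|w(t_0)|\le\delta$ and $X(t_0)\to A$. Suppose that $A+\sin t_0<\mu_s$, and that $A+\sin t>-\mu_s$ on $[t_0,\theta]$.
\begin{enumerate}
\item[(i)] If $\tau\ge\theta$ then $A\le\alpha(\theta)$, and if $\tau\to\theta$ then $A=\alpha(\theta)$. In particular, $A=\alpha(\theta)$ with $\theta<\pi/2$ implies $\tau\to\theta$.
\item[(ii)] Suppose that $\tau\to\theta$ and that the arc from $(A,\theta)$ has $-\mu_s<\xi_1<\mu_d$. Then the slip starting at $\tau$ converges to this arc, and Lemma~\ref{lem:stick} applies from its end.
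\end{enumerate}
\end{lemma}
\begin{proof}
Up to $\min(\tau,\theta)$ we have $-\delta\le w\le1$ and $\xi=A+\sin t+o(1)$. The variable $w$ cannot pass $\delta$ before $\xi$ reaches $\mu_s$. It reaches $1$ in time $O(\eps)$ on any interval where $\xi\ge\mu_s+c$. Since the maximum of $A+\sin t$ on $[t_0,\theta]$ is $\mu_s+A-\alpha(\theta)$, (i) follows. Part (ii) is the smooth dependence noted after \eqref{eq:arc}.
\end{proof}

In the next two statements $\theta$ is admissible, the hypotheses of Lemma~\ref{lem:onset} hold, and $\tau\to\theta$. In particular $\eps v(\tau)\to b>0$.

\begin{lemma}\label{lem:monotone}
For each $t_2\in(t_0,\theta_f)$ we have $v>0$ on $[t_2,\tau]$. If $\theta>\pi/2$, then $w\to w_r(a+\sin t)$ on $(\pi/2,\theta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stick}, $v>0$ on compact subsets of $(t_0,\theta_f)$. If $\theta<\pi/2$, then $g>0$ on $[t_2,\tau]$, so $v$ stays positive by \eqref{eq:var}.

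Let $\theta\ge\pi/2$. For any $c>0$ we have $g<0$ on $[\pi/2+c,\tau]$. Since $v(\tau)>0$, this forces $v>0$ there. It remains to exclude times $t^*\to\pi/2$ with $t^*<\tau$ and $v(t^*)\le0$.

Put $\beta=-F''(\delta)$ and $\kappa=1/(2\sqrt\beta)$. Fix $r\in(0,\pi/2-t_0)$ so small that $\cos r>\frac12$, that $F(w)\ge\mu_s-r^2$ implies $\beta/2\le-F''(w)\le2\beta$, and that
\begin{equation}\label{eq:r}
\frac{\sin r}{F'(w_a(a+\cos r))}>\kappa,\qquad \frac{w_r(a+\cos r)-\delta}{r}>\kappa .
\end{equation}
This is possible because both quotients tend to $2\kappa$ as $r\to0$. On the interval $[\pi/2-r,\min(\tau,\pi/2+r)]$ define $G=g-\kappa F'(w)$. Then
\[
\eps(v-\kappa)'=G-F'(w)(v-\kappa).
\]
Wherever $v\le\kappa$ we have $F(w)=\xi-\eps v\ge\mu_s-r^2$, and therefore
\[
G'=-\sin t+(-\kappa F''(w)-\Gamma)v\le-\cos r+2\beta\kappa^2<0 .
\]
Initially $v>\kappa$, by \eqref{eq:r}. At the first time with $v=\kappa$, which precedes $t^*$, we have $G\le0$. The last two formulas show that $G<0$ and $v<\kappa$ on the rest of the interval. In particular $\tau>\pi/2+r$.

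Now $F(w(t^*))\ge\xi(t^*)\to\mu_s$. Hence $w(t^*)\to\delta$ and $w(\pi/2+r)\le\delta+\kappa r+o(1)$. On $[\pi/2+r/2,\pi/2+r]$ we have $0<v<\kappa$. So $w$ increases across this interval while $F(w)=a+\sin t+o(1)$ drops. It follows that $w(\pi/2+r)>\delta$, and thus $w(\pi/2+r)\to w_r(a+\cos r)$. This contradicts \eqref{eq:r}.

Finally, $\int_{t_2}^\tau|\xi-F(w)|=\eps\int_{t_2}^\tau v\le2\eps$. Letting $t_2\uparrow\pi/2$ and using monotonicity gives $\liminf w\ge\delta$ on $(\pi/2,\theta)$. The limit of $w$ follows.
\end{proof}

Define
\begin{equation}\label{eq:Ir}
I_r=\int_{\pi/2}^{\theta}\bigl|F'(w_r(a+\sin t))\bigr|\,dt\quad\text{if }\theta\ge\pi/2,\qquad I_r=0\quad\text{otherwise}.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $p(t_0)=1$ and $\eps q(t_0)=O(1)$, and let $-N$ be the corresponding variation of $\tau$. Then $N\to1/\cos\theta$ if $\theta<\pi/2$, and $N\to+\infty$ otherwise. In both cases $\eps\ln N\to I_r$.

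Let $t_1>\theta_1$ be such that $|R+\sin t|<\mu_s$ on $[\theta_1,t_1]$. In the coordinates $(p,\eps q)$, the derivative of the flow from $t_0$ to $t_1$ is
\[
\diag(R_A-NR_\theta,\,0)+o(N).
\]
\end{proposition}
\begin{proof}
Take $t_2<\theta_f$ close to $\theta_f$. By Lemma~\ref{lem:monotone}, the functions $T=q/v$ and $Z=W/v=p-gT$ are defined on $[t_2,\tau]$, and $N=T(\tau)$. From \eqref{eq:var},
\begin{equation}\label{eq:coop}
T'=\frac{Z}{\eps v},\qquad Z'=T\sin t-\frac{g}{\eps v}Z,\qquad |p-p(t_2)|\le\Gamma\int|T|v\le2\Gamma\sup|T| .
\end{equation}
By Lemma~\ref{lem:stick}, at time $t_2$ we have $p\to1$, $T\to1/\cos t_2$ and $W/\eps\to\sin t_2/\rho(t_2)^2$.

Let $\theta<\pi/2$. Then $g\ge c>0$, so $|Z|\le o(1)+(\tau-t_2)\sup|T|$. Insert this in $T=(p-Z)/g$. It follows that $T$ is bounded and that $N=1/\cos\theta+O(\theta-t_2)+o(1)$. Since $N$ does not depend on $t_2$, it tends to $1/\cos\theta$.

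Let $\theta\ge\pi/2$. Then $\sin t>0$ on $[t_2,\tau]$, so the system for $(T,Z)$ has positive off-diagonal coefficients. Both unknowns are positive at $t_2$. Hence they stay positive, and $T$ increases. Thus $\liminf N\ge1/\cos t_2$ for every $t_2$, that is, $N\to\infty$. Since $q>0$, \eqref{eq:var} gives $p\le2$ and
\[
W(\tau)\ge c\eps\exp\Bigl(-\frac1\eps\int_{t_2}^\tau F'(w)\Bigr),\qquad q(\tau)\le\frac C\eps\exp\Bigl(\frac1\eps\int_{t_2}^\tau|F'(w)|\Bigr).
\]
At time $\tau$ we have $W=v(p-gN)=O(N/\eps)$ and $N=O(\eps q)$. By Lemma~\ref{lem:monotone}, both $-\int F'(w)$ and $\int|F'(w)|$ equal $I_r+O(\pi/2-t_2)+o(1)$. Hence $\eps\ln N\to I_r$.

In both cases the variation of the onset position $X(\tau)$ is $p(\tau)+\Gamma N=1+o(N)$. So the end position of the slip varies by $R_A-NR_\theta+o(N)$, and its end time varies by $O(N)$. At the end of the slip $X'=-\Gamma$ and $\eps v=O(1)$. Therefore $p=R_A-NR_\theta+o(N)$ and $\eps q=O(N)$ there. Lemma~\ref{lem:stick}, applied to $(p,q)/N$, gives the same formula for $p(t_1)$, and $q(t_1)=O(N)$.

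Finally, $N$ is linear in the initial variation, and it is positive for $(p,\eps q)=(1,\pm L)$ for every fixed $L$. So its value on $(0,1)$ is negligible compared with its value on $(1,0)$. Applying the preceding paragraph to $(1,0)$ and $(1,1)$ gives the matrix.
\end{proof}

The last two lemmas describe solutions that fail to slip.

\begin{lemma}\label{lem:vanish}
Let $\mu_s>1$. Suppose that $t'\to\theta\in(\pi/2,3\pi/2)$ with $a+\sin\theta\le\mu_d$, that $X(t')\to a$, and that $-\delta\le w(t')\le1$. Then for each $t_1\in(\theta,5\pi/2)$ we have $X\to a$ uniformly on $[t',t_1]$, and $|w(t_1)|<\delta$.
\end{lemma}
\begin{proof}
If $w(t')\le\delta$, apply Lemma~\ref{lem:stick}. Otherwise let $K=\frac12(X-X(t'))^2+\frac12\sigma^2w^2$. While $w\ge\delta$ and $t\le3\pi/2$,
\[
K'=\Gamma w\,\bigl(X(t')+\sin t-F(w)\bigr)\le o(1)|X'| .
\]
Since $X$ is monotone there, $K\le o(1)+o(1)\sqrt K$. So $X\to a$, and $\eps w'\le\sin t-\sin\theta+o(1)$. Hence $w$ returns to $\delta$ at a time tending to $\theta$, and Lemma~\ref{lem:stick} applies from that time.
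\end{proof}

\begin{lemma}\label{lem:capture}
Let $\mu_s>1$, $0<A<a$, and let $\nu$ be bounded and $\Gamma$ small. A solution with $|X|\le A$ and $|w|\le\delta$ at some time has $|X|\le A+2\pi\Gamma$ and $|w|\le\delta$ at all later times. There is exactly one pure stick orbit. It is symmetric, and on it $w\to w_a(\sin t)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stick}, over one period $X$ changes by $-\Gamma\bigl(\int_0^{2\pi}w_a(X+\sin t)\,dt+o(1)\bigr)$. As in \cite[Proposition 5.4]{BBK}, the integral has the sign of $X$. So the period map sends the rectangle into itself, and it has a fixed point. Any two solutions satisfy
\begin{equation}\label{eq:L}
\frac{d}{dt}\,\frac{(X-\tilde X)^2+\sigma^2(w-\tilde w)^2}{2}=-\Gamma(w-\tilde w)\bigl(F(w)-F(\tilde w)\bigr).
\end{equation}
This gives uniqueness, and hence symmetry. Thus $X=O(\Gamma)$, and Lemma~\ref{lem:stick} gives the limit.
\end{proof}

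\section{Slip-stick periodic orbits}\label{sec:orbits}
Fix a base time $t_0$. For $z=(X,w)(t_0)$ let $H(z)=-(X,w)(t_0+\pi)$, with components $H_X$ and $H_w$. The fixed points of $H$ are the symmetric orbits, and its periodic points give all periodic orbits. Given a singular cycle with onset $\theta_0$ and a number $\eta>0$, put
\[
B=\{|X-\alpha(\theta_0)|<2\eta,\ |w|<\delta\},\qquad \Omega=\{z\in B:\ |\tau(z)-\theta_0|<\eta\}.
\]
A periodic orbit \emph{follows the cycle} if $H^k(z)\in\Omega$ for all $k$. In words, in each half-period it sticks near the right position and starts to slip near the right time. Let $I_a>0$ be the integral of $F'(w_a(\xi))$ over the resting times of the cycle outside $[\theta_f,\theta_0]$. For a simple cycle,
\[
I_a=\int_{\theta_1-\pi}^{\theta_f}F'\bigl(w_a(\alpha(\theta_0)+\sin t)\bigr)\,dt .
\]

\begin{proposition}\label{prop:persist}
Let $\theta_0(\nu)$ be a continuous family of singular cycles over a compact interval of $[0,\infty)$, possibly a point, with a common base time and $D_\theta\ne0$. For every small $\eta$ there is $\Gamma_0>0$ such that the following holds for $\nu>0$ in the interval and $0<\Gamma\le\Gamma_0$.
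\begin{enumerate}
\item[(i)] Exactly one symmetric orbit follows the cycle. It is a nondegenerate fixed point of $H$, and it depends $C^1$ on the parameters. Its onset $(\tau,X(\tau))$ tends to $(\theta_0,\alpha(\theta_0))$.
\item[(ii)] If $D_\theta>2|\alpha'|$ on the family, no other periodic orbit follows the cycle. The orbit is a saddle with Floquet multipliers
\begin{equation}\label{eq:floquet}
1,\qquad \exp\frac{2I_r+o(1)}{\eps},\qquad \exp\frac{-2I_a+o(1)}{\eps}.
\end{equation}
\end{enumerate}
The limits are taken as $\Gamma\to0$, and they are uniform in $\nu$.
\end{proposition}
\begin{proof}
Take $\eta$ so small that the form of the motion and the inequalities on $D_\theta$ persist on the window $|\theta-\theta_0|\le\eta$. In (ii) we require $\inf D_\theta>2\sup|\alpha'|$ on the window.

\emph{The onset time.} If $z\in\overline B$ and $\tau\le\theta_0+\eta$, then $X=\alpha(\tau)+o(1)$ by Lemma~\ref{lem:onset}. Since $\alpha(\theta)+\sin\theta$ is nonincreasing on $(-\pi/2,\pi)$, we get $w'(\tau)>0$. Hence $\bar\tau=\min(\tau,\theta_0+\eta)$ is continuous on $\overline B$, and $\Omega$ is open. Since $|\alpha'|\le1$, the same lemma gives $\tau>\theta_0+\eta$ on the left side of $B$ and $\tau<\theta_0-\eta$ on the right side. So the map $\Lambda(z)=(\bar\tau(z)-\theta_0,\,w)$ has degree $-1$ on $B$, and hence on $\Omega$. On $\partial\Omega$ either $|\tau-\theta_0|=\eta$ or $|w|=\delta$.

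\emph{The map $H$.} On $\overline\Omega$, Lemmas~\ref{lem:stick} and \ref{lem:onset} give
\begin{equation}\label{eq:H}
X=\alpha(\tau)+o(1),\qquad H_X=\alpha(\tau)-D(\tau,\nu)+o(1),\qquad |H_w|<\delta .
\end{equation}
Apply Proposition~\ref{prop:linear} to each slip. For a regular slip, $R_A-R_\theta/\cos\theta$ is the derivative of the end position with respect to the start position. So the further slips contribute the factor $\Psi_X$. For the first slip, $D_\theta=\alpha'(1+\Psi_XR_A)+\Psi_XR_\theta$. Along any sequence on which $\tau$ converges, either $N\alpha'\to-1$, or $N\to\infty$ and $\alpha'\to0$. In both cases
\begin{equation}\label{eq:DH}
DH=\diag(1+ND_\theta,\,0)+o(N),\qquad N\ge1-o(1).
\end{equation}
By Liouville's formula, $\eps\ln\det DH=-\int_{t_0}^{t_0+\pi}F'(w)=I_r-I_a+o(1)$, where the integrals are those of the motion with onset $\tau$. In particular $0<\det DH=o(N)$.

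\emph{Proof of (i).} By \eqref{eq:H}, the linear homotopy from $z-H(z)$ to $(\pm(\bar\tau-\theta_0),w)$, with the sign of $D_\theta$, has no zero on $\partial\Omega$. So $z-H(z)$ has degree $\pm1$ on $\Omega$. Moreover
\[
\det(I-DH)=1-\operatorname{tr}DH+\det DH=-ND_\theta+o(N)
\]
has a fixed sign. Hence there is exactly one fixed point, and it is nondegenerate. It has $D(\tau,\nu)=o(1)$, so $\tau\to\theta_0$.

\emph{Proof of (ii).} On $\Omega^k$, with indices modulo $k$, consider the map with components
\[
\bigl(X_{i+1}-H_X(z_i),\ w_i-H_w(z_{i-1})\bigr),\qquad i=1,\dots,k .
\]
Its zeros are the orbits of $H$ in $\Omega$ whose period divides $k$. The first component equals $D(\tau_i,\nu)+\alpha(\tau_{i+1})-\alpha(\tau_i)+o(1)$. When $|\tau_i-\theta_0|=\eta$ it has the sign of $\tau_i-\theta_0$. So the map is linearly homotopic to $\Lambda\times\dots\times\Lambda$ and has degree $\pm1$, with $\Gamma_0$ independent of $k$.

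By \eqref{eq:DH}, $DH$ maps the cone $\eps|q|\le p$ into itself and multiplies $p$ by a factor larger than $\max(1,\det DH)$. At every zero, $DH^k$ therefore has an eigenvector in the cone with eigenvalue larger than $\max(1,\det DH^k)$. Its other eigenvalue lies in $(0,1)$, so $\det(I-DH^k)<0$. This is the Jacobian of the map above, up to a sign that depends only on $k$. Hence there is exactly one zero for each $k$, namely the fixed point. Its eigenvalues are $\lambda=1+ND_\theta+o(N)$ and $\lambda^{-1}\det DH$. Squaring them gives \eqref{eq:floquet}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mu_d<1<\mu_s$, and let $\gamma_*$ be given by \eqref{eq:threshold}. There are $\gamma_0<\gamma_*$ and $\Gamma_0>0$ such that for
\[
\gamma_0\le\gamma\le\sqrt{\Gamma_0/\eps}
\]
exactly one periodic orbit $O^c_{\eps,\gamma}$ follows the cycle $\theta_c$. It is symmetric, has one slip per half-period, and depends $C^1$ on $\gamma$. It is a saddle with multipliers \eqref{eq:floquet}, uniformly in $\gamma$ as $\eps\gamma^2\to0$.

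For $\gamma<\gamma_*$ it tends to a regular slip-stick orbit. For $\gamma>\gamma_*$ it has two canard segments per period: $X\to a$ and $w\to w_r(a+\sin t)$ on $(\pi/2,\theta_c)$, and symmetrically half a period later.

If instead $\mu_s<1$, then for every sufficiently large $\gamma$ and all small $\eps$ there is a symmetric saddle orbit with canard segments and multipliers \eqref{eq:floquet}.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:persist} and Lemma~\ref{lem:monotone} to the cycles of Corollary~\ref{cor:branches}(i) and of Proposition~\ref{prop:multi}.
\end{proof}

\subsection{Orbits through the visible tangency}
Here $\mu_s>1$, $\gamma$ is fixed and $\eps\to0$. Up to the symmetry, every canard of a folded saddle passes near the visible tangency $(X,X',t)=(a,0,\pi/2)$. We now count the periodic orbits that do so, with no assumption on the rest of their course. Since $X''$ is locally bounded, uniformly in $\eps$, solutions that approach the tangency satisfy, after a shift by whole periods,
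\begin{equation}\label{eq:near}
(X,X')(\pi/2)\to(a,0).
\end{equation}
Fix $t_0$ slightly below $\pi/2$. By Lemma~\ref{lem:stick}, solutions with $|w(t_0)|\le\delta$ and $X(t_0)\to a$ also satisfy \eqref{eq:near}. If $\Delta<2$, let $\theta_d\in(\pi/2,3\pi/2)$ solve $a+\sin\theta_d=\mu_d$.

\begin{lemma}\label{lem:depart}
If \eqref{eq:near} holds, then along a subsequence one of the following occurs.
\begin{enumerate}
\item[(a)] $X\to a$ uniformly on $[\pi/2,3\pi/2]$. If $\Delta<2$, this extends up to $t_0+2\pi$, and $|w(t_0+2\pi)|<\delta$. If in addition $|w(t_0)|\le\delta$ and $X(t_0)\to a$, then $X(t_0+2\pi)\le X(t_0)-c\Gamma$ for a constant $c>0$.
\item[(b)] The limit motion rests at $a$ until a time $\theta\in[\pi/2,3\pi/2)$ with $b>0$, and then follows the slip arc from $(a,\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $\pi/2$ we have $\eps w'\ge\mu_s/2$ while $w<0$. So $w\ge0$ at a time $t'\to\pi/2$. Let $\tau$ be the first time from $t'$ on with $w\ge1$, and assume that $\min(\tau,3\pi/2)\to\theta$. Before that time $-\delta\le w<1$ and $X\to a$. If $\theta<3\pi/2$ and $a+\sin\theta>\mu_d$, we have (b). Otherwise $X\to a$ up to $3\pi/2$, directly or by Lemma~\ref{lem:vanish}. If $\Delta<2$, apply that lemma at $\min(\tau,\theta_d)$.

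For the last claim of (a), $X\to a$ and $w\ge-\delta$ on $[t_0,t_0+2\pi]$. The sign of $\xi-F(w)$ gives $\liminf w(t)\ge w_a(a+\sin t)$ for $t>t_0$. By Fatou's lemma, $\liminf\int w\ge\int_0^{2\pi}w_a(a+\sin t)\,dt>0$.
\end{proof}

\begin{theorem}\label{thm:tangency}
Let $\mu_s>1$ and fix $\gamma$. For every sufficiently small neighbourhood $\mathcal N$ of the visible tangency, the following holds for all small $\eps$.
\begin{enumerate}
\item[(i)] If $\gamma<\gamma_*$, no symmetric orbit meets $\mathcal N$. If also $\Delta\le1$, no periodic orbit meets $\mathcal N$.
\item[(ii)] If $\gamma>\gamma_*$, then $O^c_{\eps,\gamma}$ is the only symmetric orbit with one slip per half-period that meets $\mathcal N$. If also $\Delta<2$ and $\gamma$ is sufficiently large, it is the only periodic orbit that meets $\mathcal N$.
\item[(iii)] If $\mu_d<1$, $\Delta>2$, and $\gamma$ lies in a suitable neighbourhood of $[\gamma_*,\infty)$, then infinitely many periodic orbits meet $\mathcal N$.
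\end{enumerate}
\end{theorem}
\begin{proof}
For (i) and (ii), consider a sequence of periodic orbits satisfying \eqref{eq:near}.

\emph{Symmetric orbits.} These have $(X,X')(3\pi/2)\to(-a,0)$, so case (b) occurs with a short arc. If $\gamma<\gamma_*$, then $|R|<a$ by Proposition~\ref{prop:threshold}. Lemma~\ref{lem:stick} gives $X(3\pi/2)\to R$, a contradiction. Let $\gamma>\gamma_*$ and suppose that there is one slip per half-period. Since $X$ changes by $O(\Gamma)$ outside it, $R=-a$ and $\theta=\theta_c$. By Lemma~\ref{lem:stick} the orbit follows the cycle $\theta_c$, so it is $O^c_{\eps,\gamma}$.

\emph{All periods, $\gamma<\gamma_*$ and $\Delta\le1$.} Now $a\le\mu_d$, so the arc in case (b) is short by Lemma~\ref{lem:short}. Then $|R|<a$, and Lemma~\ref{lem:capture} forbids a return to the tangency. So only (a) occurs. Consider the points of the orbit with $t=t_0$ modulo $2\pi$, $|w|\le\delta$ and $X\ge a/2$. By (a) there is one with $X\to a$. Choose the one with the least $X$. It also has $X\to a$, by Lemma~\ref{lem:capture}. Then (a) gives another such point with smaller $X$, a contradiction.

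\emph{All periods, $\Delta<2$ and $\gamma$ large.} We first show that an overshoot is permanent. A regular slip from $A=\alpha(\theta)$ ends at $-f(A)$, where by \eqref{eq:R}
\[
f(A)=2\Delta-A+\pi\nu\cos\theta+O(\nu^2).
\]
This holds, and the onset is admissible, for small $\nu$ and $A$ in any compact subset of $[a,\mu_s+1)$. Note that $a<\Delta<2\Delta-a<\mu_s+1$. Since $\cos\theta\le\sqrt{2(A-a)}$, we have $f\le2\Delta-a+C\nu^2$. Put $A^*=2\Delta-a+2C\nu^2$. Then $f\ge a+c\nu$ on $[a,A^*]$: this is clear on $[a,\Delta]$, and on $[\Delta,A^*]$ the cosine is bounded below. So $f$ maps $[a,A^*]$ into the interior of $J=[a+c\nu/2,A^*]$. By Lemmas~\ref{lem:stick} and \ref{lem:onset}, used uniformly on $J$, a solution that sticks with $|X|\to A\in(a,A^*]$ makes only regular slips thereafter, and each ends with $|X|\in J$. It never returns to the tangency.

For large $\gamma$, Lemma~\ref{lem:short} shows that all arcs in case (b) are short, with $a-2\Delta\le R<a$ and $\xi_1\ge\mu_d-\Delta-\pi\nu>-\mu_s$. On our periodic orbits $R>-a$ is excluded by Lemma~\ref{lem:capture}, and $R<-a$ by the last paragraph. So in case (b), $\theta=\theta_c$. Let $B$ and $\Omega$ belong to the cycle $\theta_c$. The $H$-orbit meets $B$, and for the same two reasons all its points in $B$ have $X=a+o(1)$. By Lemma~\ref{lem:depart}, each such point $z$ is of one of two types:
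\begin{enumerate}
\item[(a)] $\tau(z)>\theta_c+\eta$, and $H^2(z)\in B$ has an $X$-coordinate smaller by at least $c\Gamma$;
\item[(b)] $\tau(z)=\theta_c+o(1)$ and $H(z)\in B$.
\end{enumerate}
Suppose that type (a) occurs. It cannot repeat forever, so some $z$ of type (a) has $z'=H^2(z)$ of type (b). The segment from $z'$ to $z$ has direction $(1,q)$ with $\eps|q|\le2\delta/(c\gamma^2)$. By Proposition~\ref{prop:linear}, $\bar\tau$ has a negative derivative along the segment at every point where it equals $\tau(z')$. So it cannot rise to $\bar\tau(z)=\theta_c+\eta$, a contradiction. Hence all points are of type (b), and the orbit is $O^c_{\eps,\gamma}$ by Theorem~\ref{thm:main}.

\emph{Proof of (iii).} Let $\theta$ solve $R(a,\theta,\nu)=-a$. For $\gamma\ge\gamma_*$ take $\theta=\theta_c$, and continue this simple root slightly below $\gamma_*$. For $m\in\{1,2\}$ define $\Omega_m$ as $\Omega$ was defined, with onset $\theta+2\pi m$. Let $H_m(z)=-(X,w)(t_0+\pi+2\pi m)$. Since $\Delta>2$, we have $a+\sin t>\mu_d$ for all $t$. So $w$ still reaches $1$ transversally, and the truncated onset time is continuous on $\overline B$. Lemma~\ref{lem:onset} gives \eqref{eq:H} for $H_m$, with $\alpha=a$ and $D=a+R(a,\tau,\nu)$.

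For any word $m_1,\dots,m_k$, the degree computation in Proposition~\ref{prop:persist}(ii) applies on $\Omega_{m_1}\times\dots\times\Omega_{m_k}$, with a bound on $\eps$ independent of the word. It gives a periodic orbit with $z_{i+1}=H_{m_i}(z_i)$. Its slips are separated by times close to $\pi+2\pi m_i$, so infinitely many distinct orbits arise. All of them have $X(t_0)=a+o(1)$, and hence meet $\mathcal N$.
\end{proof}

Part (iii) shows that the statements about all periods in (i) and (ii) need some bound on $\Delta$. If $\mu_d<1$, both bounds hold whenever $\mu_s\le2\mu_d$.

\subsection{The rigid body limit}
Let $\mu_d<1<\mu_s$. Corollary~\ref{cor:branches}(ii) and Proposition~\ref{prop:persist}(i) give a branch $O^r_{\eps,\gamma}$ of regular slip-stick orbits for $\gamma_1\le\gamma\le\sqrt{\Gamma_0/\eps}$. To connect it with the canard branch we need control of all symmetric orbits.

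Put $E=(\xi^2+\sigma^2w^2)^{1/2}$. Then $EE'=\xi\cos t-\Gamma wF(w)$, and in particular $E'\le1$. Integrate this identity over a period, and test $X''+\gamma^2X=\gamma^2(F(w)-\sin t)$ against $\cos t$. For a $2\pi$-periodic solution and $\gamma\ge2$ the result is
\begin{equation}\label{eq:energy}
\Gamma\int_0^{2\pi}wF(w)=\int_0^{2\pi}X\cos t=\frac{\gamma^2}{\gamma^2-1}\int_0^{2\pi}F(w)\cos t .
\end{equation}
Now $|F|\le\mu_s$ and $wF(w)\ge\mu_d(|w|-\delta)$. On a symmetric orbit both $X$ and $w$ vanish somewhere. Hence such orbits satisfy
\begin{equation}\label{eq:apriori}
\int_0^{2\pi}|X'|+\max|X|+\max E\le C(1+\Gamma).
\end{equation}

\begin{proposition}\label{prop:three}
If $\gamma_1$ is large and $\Gamma_0$ is small, then for $\gamma_1\le\gamma\le\sqrt{\Gamma_0/\eps}$ there are exactly three symmetric orbits: the pure stick orbit, $O^c_{\eps,\gamma}$ and $O^r_{\eps,\gamma}$.
\end{proposition}
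\begin{proof}
Take symmetric orbits with $\max|w|>\delta$, $\nu\to0$ and $\Gamma\to0$. It suffices to show that a subsequence follows $\theta_c$ or $\theta_r$. The orbits have $\max|w|\ge1$. Otherwise $X=O(\Gamma)$, so $|\xi|<\mu_s$ and $w$ could not leave $(-\delta,\delta)$.

\emph{Step 1: $\max E\le\mu_s+o(1)$.} In the time $s=\gamma t$, with $V=\sigma w$,
\[
\xi_s=-V+\nu\cos t,\qquad V_s=\xi-F(w).
\]
If $E\ge\mu_s+2c$ somewhere, then $E\ge\mu_s+c$ on an $s$-interval of length $c\gamma\to\infty$. By \eqref{eq:apriori}, $\int|V|\,ds=\int|X'|\,dt$ is bounded and $V$ is uniformly Lipschitz in $s$. So $V\to0$ uniformly on some subinterval of length one. There $|\xi|\ge\mu_s+c/2$, and so $|V_s|\ge c/2$. This is impossible.

\emph{Step 2: the orbit sticks somewhere.} Take an interval on which $w$ passes from $-\delta$ to $\delta$ within $[-\delta,\delta]$. At its right end $\xi\ge\mu_s$. Suppose that $\xi\to\mu_s$ at its left end. In backward time $w$ then reaches $-1$ in time $O(\eps)$, and $(\xi,V)$ follows in the limit the circle with centre $(-\mu_d,0)$ and radius $\mu_s+\mu_d$. A quarter turn contradicts Step 1. So there is a time $t_*$ with $|w|\le\delta$ and $|\xi|\le\mu_s-c$.

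\emph{Step 3: the slips.} Let $X(t_*)\to A$. Within time $\pi$ the orbit reaches $|w|=1$, first at time $\tau$; by symmetry assume $w(\tau)=1$. Until then $\xi=A+\sin t+o(1)$. The limit function reaches $\mu_s$, first at a \emph{contact time}, which lies in $(-\pi/2,\pi/2]$ modulo $2\pi$.

If the contact time is less than $\pi/2$, then $A>a$, and by Step 1 it is the limit $\theta$ of $\tau$. Here $b=\Delta$. Otherwise $A=a$ and $\tau\to\theta\in[\pi/2,3\pi/2)$. In that case $b>0$, for otherwise Lemma~\ref{lem:vanish} would give $X\to a$ at both $\pi/2$ and $3\pi/2$. In either case, by \eqref{eq:R}, the slip has duration $O(\nu)$ and ends in the limit at $A-2b$, with $\xi_1=\mu_d-b\in(-\mu_s,\mu_d)$. By Lemma~\ref{lem:stick} the orbit sticks again, for a limiting time of at least $\min(\Delta,2\mu_d)$, and the argument repeats. So the limit of $X$ is a step function whose jumps are all of this form or its mirror image.

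\emph{Step 4: one slip per half-period.} A downward jump starts at $X\ge a$ and ends at $X\ge a-2\Delta$. So $\min X\ge a-2\Delta$, and by symmetry $\max X\le2\Delta-a$. Thus a regular downward jump ends at $X\le-a$, and every downward jump ends below $a$. Hence the jumps alternate in direction. Downward contact times lie in $(-\pi/2,\pi/2]$ and upward ones in $(\pi/2,3\pi/2]$. So there is exactly one jump in each direction per period.

Symmetry now gives $A-2b=-A$, that is, $\sin\theta=\mu_d$. So $\theta$ is $\theta_r(0)$ or $\theta_c(0)$, and by Lemma~\ref{lem:stick} the orbit follows the corresponding cycle.
\end{proof}

\begin{proposition}\label{prop:large}
There is $\Gamma_1>\Gamma_0$ such that for $\Gamma\ge\Gamma_1$ and $\gamma\ge2$ there is exactly one periodic orbit. It satisfies $|w|<w_a(\mu_d)$.
\end{proposition}
\begin{proof}
Let $\tilde F$ equal $F$ for $|w|\le w_a(\mu_d)$, and continue it linearly as a $C^1$ function. Then $c\le\tilde F'\le C$. System \eqref{eq:sys} with $\tilde F$ in place of $F$ is a bounded perturbation of a damped linear oscillator. By Schauder's theorem it has a $2\pi$-periodic solution $(\tilde X,\tilde w)$. This satisfies
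\[
\eps\tilde w''+\tilde F'(\tilde w)\tilde w'+\Gamma\tilde w=\cos t .
\]
Testing against $\tilde w'$ gives $\|\tilde w'\|_{L^2}\le C$, and \eqref{eq:energy} for $\tilde F$ gives $\|\tilde w\|_{L^2}\le C/\Gamma$. Since $\tilde w$ has mean zero, $\max\tilde w^2\le2\|\tilde w\|_{L^2}\|\tilde w'\|_{L^2}\le C/\Gamma$. So for large $\Gamma$ we have $|\tilde w|<w_a(\mu_d)$, and $(\tilde X,\tilde w)$ solves \eqref{eq:sys}. Because $|F(\tilde w)|<\mu_d$, the right side of \eqref{eq:L} is negative whenever $w\ne\tilde w$. Hence there is no other periodic orbit.
\end{proof}

It remains to keep the pure stick orbit apart from the others when $\Gamma$ is not small. Fix $\delta'\in(w_a(1),\delta)$. The proof below is a level set argument in the manner of Talenti \cite{T}.

\begin{lemma}\label{lem:isolate}
For small $\eps$ and $\Gamma\le\Gamma_1$, no symmetric orbit has $\max|w|=\delta'$.
\end{lemma}
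\begin{proof}
Suppose that such orbits exist with $\eps\to0$ and $\Gamma\to\bar\Gamma$. On them $F'(w)\ge c$, so $v$ is bounded by \eqref{eq:var}, and $\xi-F(w)=O(\eps)$. A subsequence of $\xi$ converges to a solution of
\[
\xi'=\cos t-\bar\Gamma w_a(\xi),\qquad \xi(t+\pi)=-\xi(t),\qquad M:=\max\xi=F(\delta')>1 .
\]
Since $\xi''+\bar\Gamma w_a'(\xi)\xi'=-\sin t$, the product of $\xi'$ with a positive integrating factor is strictly decreasing on $[0,\pi]$. So $\xi$ has exactly two critical points per period.

For $|\ell|<M$ let $t^-<t^+$ be the successive upward and downward crossings of the level $\ell$, and put $d(\ell)=(t^+-t^-)/2\in(0,\pi)$. The terms with $\bar\Gamma$ cancel in
\[
|\xi'(t^-)|+|\xi'(t^+)|=\cos t^--\cos t^+\le2\sin d .
\]
Therefore
\[
-d'(\ell)=\frac12\Bigl(\frac1{|\xi'(t^-)|}+\frac1{|\xi'(t^+)|}\Bigr)\ge\frac1{\sin d},
\]
that is, $(\cos d)'\ge1$. Integration over $(-M,M)$ gives $M\le1$, a contradiction.
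\end{proof}

\begin{theorem}\label{thm:connection}
Let $\mu_d<1<\mu_s$, and put $\gamma^-=\sqrt{\Gamma_0/\eps}$ and $\gamma^+=\sqrt{\Gamma_1/\eps}$. For every small $\eps$ there is a compact connected set of symmetric orbits, with $\gamma^-\le\gamma<\gamma^+$, that contains $O^c_{\eps,\gamma^-}$ and $O^r_{\eps,\gamma^-}$. Thus the regular orbits with $\gamma_0\le\gamma<\gamma_*$, the canard orbits with $\gamma_*<\gamma\le\gamma^-$, and the regular orbits with $\gamma_1\le\gamma\le\gamma^-$ belong to one connected family. For $\gamma\ge\gamma^+$ the only periodic orbit is pure stick.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be the set of pairs $(\gamma,z)$ with $\gamma\in[\gamma^-,\gamma^+]$, $H(z)=z$, and $\max|w|\ge\delta'$ along the orbit. It is compact by \eqref{eq:apriori}. By Lemma~\ref{lem:isolate} it is at a positive distance from all other fixed points. By Proposition~\ref{prop:three} and Lemma~\ref{lem:capture}, its fibre over $\gamma^-$ consists of the two nondegenerate points $O^c$ and $O^r$. By Proposition~\ref{prop:large}, its fibre over $\gamma^+$ is empty.

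Suppose that the two points lie in different components of $\mathcal S$. Then $\mathcal S$ splits into two disjoint compact sets, each containing one of them. Take a small open neighbourhood of the first set that has no other fixed point in its closure. The degree of $z-H(z)$ on its $\gamma$-slices does not depend on $\gamma$. It is $\pm1$ at $\gamma^-$ and $0$ at $\gamma^+$, a contradiction. The remaining statements follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:large}.
\end{proof}

\section{Conclusions}\label{sec:concl}
When the forcing amplitude lies strictly between the dynamic and the static friction force, a single slip returns the canard to its mirror image exactly for $\gamma\ge\gamma_*$, and the return is always transversal. The resulting saddle orbits form a $C^1$ branch that starts among regular slip-stick orbits and reaches $\gamma$ of order $\eps^{-1/2}$. There it connects with the second regular branch. This proves the connection computed in \cite{BBK}, for every regularization function of Section~\ref{sec:model}. The threshold $\gamma_*$ and the delay $\theta_c-\pi/2$ of the slip onset do not depend on that function, while the Floquet exponents do.

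Some questions are not settled here. The constants $\Gamma_0$ and $\Gamma_1$ are not sharp, and between them the connecting set is shown to be a continuum, not necessarily a curve; this is the regime studied in \cite{K}. Orbits of arbitrary period through the tangency are counted only in the cases listed in Theorem~\ref{thm:tangency}. For $\mu_s<1$ existence is proved only for large $\gamma$, and the borderline case $\mu_s=1$ is not treated.

\end{document}
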